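\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Kr}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\title{Finding product sets beyond amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charamaras and Mountakis proved that in a square absolutely continuous amenable
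group, every set $A$ of positive upper Banach density contains
$\{tb_ib_j:i<j\}$ for some shift $t$ and some infinite sequence $(b_n)$ in $A$.
We extend this theorem beyond amenable groups. Our hypotheses are that squaring
is nonsingular on the Bohr compactification and that the boundaries of the group
are mixing. We also show that the possible shifts include a non-empty Bohr open
set, and that every shift is possible when the density of $A$ is close to $1$.
For this stronger conclusion, the two hypotheses are necessary and sufficient
among all countably infinite groups. The theorem applies to Thompson's group
$\mathsf F$, to the Lodha--Moore group, and to $\Lambda\wr\Z$ for every countable
perfect group $\Lambda$. In Thompson's groups $\mathsf T$ and $\mathsf V$, even
the original conclusion fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kra, Moreira, Richter and Robertson \cite{KMRR} settled a conjecture of
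Erd\H{o}s by showing that a set $A\subset\N$ of positive upper Banach density
contains a shift of $\{b+b':b\ne b'\in B\}$ for some infinite $B\subset A$.
Charamaras and Mountakis \cite[Theorem 1.6]{CM} proved the analogue for ordered
products in the amenable groups that they call square absolutely continuous.
Ackelsberg \cite{Ack} showed that some hypothesis on squares is needed, already
in abelian groups. For abelian groups, sums of any bounded number of terms have
since been treated by Ackelsberg, Jamneshan and Shalom \cite{AJS}.

These positive results start from the invariant measure that amenability
supplies. The aim of this paper is to prove the theorem of \cite{CM} in groups
where no such measure is available, and to identify the property that takes the
place of amenability.

Throughout, $G$ is a countably infinite group. A \emph{mean} is a finitely
additive probability measure on the subsets of $G$. The means form a weak$^*$
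compact convex set, on which $G$ acts by $(g\mu)(A)=\mu(g^{-1}A)$.

\begin{defn}
A set of means is \emph{irreducible} if it is minimal among the non-empty closed
convex $G$-invariant sets of means. A \emph{minimal mean} is a member of an
irreducible set. The \emph{upper Banach density} of $A\subset G$ is
\[
d^*(A)=\sup\{\mu(A):\mu\text{ is a minimal mean}\}.
\]
\end{defn}

The function $d^*$ is monotone, subadditive and invariant under left
translations. If $G$ is amenable, the minimal means are the left invariant
means, so $d^*$ is the left upper Banach density used in \cite{CM}. In general
$d^*$ dominates the usual inf--sup extension of that density
(Remark~\ref{rem:infsup}).

Let $\pi:G\to K$ be the Bohr compactification of $G$, and let $m$ be the Haar
measure on the Baire sets of $K$. Preimages under $\pi$ of open sets are called
\emph{Bohr open}.

\begin{defn}
The group $G$ is \emph{square nonsingular} if the image of $m$ under
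$k\mapsto k^2$ is absolutely continuous with respect to $m$.
\end{defn}

Every Baire set of $K$ is lifted from a metrizable quotient group, so it is
equivalent to ask for this in all metrizable quotients of $K$. Thus square
absolutely continuous groups are square nonsingular, by \cite[Lemma 4.2]{CM}.

A \emph{boundary} of $G$ is a compact Hausdorff $G$-space that is minimal and
strongly proximal. Equivalently, the orbit closure of each Radon probability
measure on it contains all the Dirac masses. For subsets $O,O'$ of a $G$-space,
put $N(O,O')=\{g\in G:gO\cap O'\ne\emptyset\}$.

\begin{defn}
The group $G$ is \emph{boundary mixing} if $d^*(G\setminus N(O,O'))=0$ whenever
$O,O'$ are non-empty open subsets of a boundary of $G$.
\end{defn}

Amenable groups are boundary mixing, since their only boundary is a point.

For a sequence $B=(b_n)_{n\in\N}$ we write $B\triangleleft B=\{b_ib_j:i<j\}$.
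The set of \emph{admissible shifts} of $A\subset G$ is
\[
\Sh(A)=\{t\in G: B\triangleleft B\subset t^{-1}A
\text{ for some sequence $B$ of distinct elements of }A\}.
\]

\subsection{Main results}
In this notation, \cite[Theorem 1.6]{CM} says that $\Sh(A)\ne\emptyset$ if $G$
is amenable and square absolutely continuous and $d^*(A)>0$. Our first theorem
assumes less and concludes more.

\begin{theorem}\label{main}
Let $G$ be boundary mixing and square nonsingular. If $A\subset G$ and
$d^*(A)>0$, then $\Sh(A)$ contains a non-empty Bohr open set. Moreover, there is
$c=c(G)<1$ such that $\Sh(A)=G$ whenever $d^*(A)>c$.
\end{theorem}

Neither hypothesis can be weakened.

\begin{theorem}\label{converse}
Let $G$ be any countably infinite group.
\begin{enumerate}
\item[(i)] If $G$ is not square nonsingular, then there is $A\subset G$ with
$d^*(A)>0$ and $\Sh(A)=\emptyset$.
\item[(ii)] If $G$ is not boundary mixing, then for every $c<1$ there are
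$A\subset G$ and $t\in G$ with $d^*(A)>c$ and $tAA\cap A=\emptyset$.
\end{enumerate}
\end{theorem}

Together, the two theorems give a characterization.

\begin{corollary}\label{char}
A countably infinite group $G$ is boundary mixing and square nonsingular if and
only if it has both of the following properties:
\begin{enumerate}
\item[(a)] $\Sh(A)\ne\emptyset$ whenever $d^*(A)>0$;
\item[(b)] $\Sh(A)=G$ whenever $d^*(A)$ is sufficiently close to $1$.
\end{enumerate}
For a boundary mixing group, \textup{(a)} alone is equivalent to square
nonsingularity.
\end{corollary}

The next theorem supplies non-amenable examples.

\begin{theorem}\label{examples}
The following countable groups are boundary mixing.
\begin{enumerate}
\item[(i)] Groups of increasing homeomorphisms of $\R$ that have no global fixed
point and whose groups of germs at $+\infty$ and $-\infty$ are amenable.
\item[(ii)] Wreath products $\Lambda\wr L$, where $L$ is infinite and amenable
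and $\Lambda$ is arbitrary.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:F}
The conclusions of Theorem~\ref{main} hold in Thompson's group $\mathsf F$, in
the Lodha--Moore group $G_0$, and in $\Lambda\wr\Z$ for every countable perfect
group $\Lambda$.
\end{corollary}

The group $G_0$ is non-amenable \cite{LM}, and so is $\mathsf F$ by the recent
preprint \cite{OAI} (see also \cite{KL}). The group $SL_3(\Z)\wr\Z$ even contains
non-abelian free groups. These facts are not used in the proofs. We know of no
earlier non-amenable group for which (a) has been established. For other kinds
of product set results in non-amenable groups, obtained with stationary means,
see \cite{BjF}.

\subsection{Limitations and open questions}
One might hope that (a) is equivalent to square nonsingularity in every group.
This is false.

\begin{theorem}\label{TV}
Thompson's groups $\mathsf T$ and $\mathsf V$ are square nonsingular, but each
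contains a set $A$ with $d^*(A)>0$ and $\Sh(A)=\emptyset$.
\end{theorem}

We have not been able to decide whether (b) can be omitted from
Corollary~\ref{char}.

\begin{question}
Is every group with property (a) boundary mixing?
\end{question}

\subsection{Proof ideas}
We replace the invariant mean by a family $\Omega$ of means, which is itself a
boundary. Mixing forces an almost periodic set to have the same measure for all
generic members of $\Omega$, in the sense of Baire category. The almost periodic
sets therefore carry an invariant probability measure, although $G$ may have no
invariant mean. They serve as a Kronecker factor.

The main difficulty is to show that this factor controls products of sets
(Proposition~\ref{key}; for amenable groups, compare \cite{BBF}). There is no
Koopman representation to decompose. We argue with closed sets instead, adapting
an idea from McMahon's study \cite{McM} of minimal flows with an invariant
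measure. As in \cite{KMRR,CM}, the problem in the factor concerns the pairs
$(k,k^2)$. The sequence $B$ is then chosen greedily, in the manner of \cite{BeF}.

The examples rest on commuting conjugates in a normal subgroup with amenable
quotient. Related features of the same groups were exploited by Monod \cite{Mon}
in bounded cohomology.

\section{Preliminaries}

\noindent\textbf{Ultrafilters and means:}
The closure of $S\subset G$ in the Stone--\v Cech compactification $\beta G$ is
denoted by $\ov S$. We identify means with Radon probability measures on
$\beta G$, so that $\mu(S)=\mu(\ov S)$. For $x\in\beta G$, a property holds for
\emph{$x$-most} $g$ if it holds on a member of $x$. If $y$ is a point of a
compact $G$-space, we put $xy=\lim_{g\to x}gy$. The map $\pi$ extends to a
continuous equivariant map $\pi:\beta G\to K$.

Part (ii) of the next lemma is a diagonal construction of the kind used in
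Straus' example and in \cite{Ack}.

\begin{lemma}\label{density}
\begin{enumerate}
\item[(i)] Let $\mathcal J$ be a family of subsets of $G$ that is closed under
left translations and finite unions. If each non-empty member has infinitely
many pairwise disjoint left translates, then $d^*(J)=0$ for all
$J\in\mathcal J$. In particular, finite sets have density $0$.
\item[(ii)] Let $A_1\supset A_2\supset\cdots$ be subsets of $G$, and let
$\delta>0$. Suppose that for every $n$ and every finite $F\subset G$ there is a
finitely supported probability measure $\lambda$ with
$\lambda(h^{-1}A_n)\ge\delta$ for all $h\in F$. Then there is $A\subset A_1$
such that $d^*(A)\ge\delta$ and every $A\setminus A_n$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $C$ be irreducible. The closed sets $\{\mu\in C:\mu(J)\le\eps\}$, for
$J\in\mathcal J$ and $\eps>0$, have the finite intersection property, as one sees
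by translating any $\mu\in C$. Their intersection is convex and invariant, so it
is $C$.

(ii) Take finite sets $F_n\uparrow G$, let $\lambda_n$ correspond to $n$ and
$F_n$, and put $A=\bigcup_n(A_n\cap F_n\supp\lambda_n)$. A cluster point $\mu$ of
$(\lambda_n)$ has $\mu(h^{-1}A)\ge\delta$ for all $h\in G$. The means with this
property form a closed convex invariant set, which contains an irreducible set.
\end{proof}

\begin{remark}\label{rem:infsup}
By the minimax theorem and part (ii) with $A_n=A$, we have
$d^*(A)\ge\inf_\lambda\sup_{g}\lambda(Ag^{-1})$, where $\lambda$ runs over the
finitely supported probability measures. So Theorem~\ref{main} also holds for
this inf--sup density, which is studied in \cite{Ban}.
\end{remark}

\noindent\textbf{Boundaries:}
If $C$ is irreducible, then the closure $\Omega_C$ of its set of extreme points
is a boundary \cite[Theorem III.2.3]{Gl}. By the Krein--Milman theorem,
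$\max_{\mu\in C}\mu(S)=\max_{\omega\in\Omega_C}\omega(S)$ for all $S\subset G$.
In a boundary, any finite set can be moved into any non-empty open set.

Under a factor map between minimal compact $G$-spaces, the preimage of a closed
nowhere dense set is nowhere dense. Otherwise finitely many translates of the
preimage would cover the domain, and finitely many nowhere dense sets would cover
the range. In particular, meager sets have meager preimages.

\begin{lemma}\label{factor}
Let $C$ be irreducible and let $Y$ be a boundary. There is a factor map
$\psi:\Omega_C\to Y$ such that $xy=\psi(\omega)$ for all $\omega\in\Omega_C$,
$x\in\supp\omega$ and $y\in Y$.
\end{lemma}

\begin{proof}
Fix $y$. Pushing forward by $x\mapsto xy$ maps $\Omega_C$ continuously and
equivariantly onto a minimal set of probability measures on $Y$. This must be the
set of Dirac masses, so we obtain a factor map $\psi_y$ with the required property
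for this $y$. For another point $y'$, the image of $(\psi_y,\psi_{y'})$ is a
minimal subset of $Y^2$. It meets the diagonal by proximality, and hence
$\psi_y=\psi_{y'}$.
\end{proof}

\noindent\textbf{Squares in the Bohr compactification:}
The next lemma passes from almost every product to almost every square.

\begin{lemma}\label{diagonal}
Let $G$ be square nonsingular, and let $P,W\subset K$ be Baire sets such that
$kl\notin W$ for almost every $(k,l)\in P\times P$. Then $k^2\notin W$ for almost
every $k\in P$.
\end{lemma}

\begin{proof}
The convolution $v=1_P*1_P$ is continuous and $\int_Wv\,dm=0$. Thus
$W\cap\{v>0\}$ has measure zero, and so does its preimage under squaring. It
remains to show that $P_0=\{k\in P:v(k^2)=0\}$ has measure zero. Since
$v(k^2)=\int1_P(ku)1_P(u^{-1}k)\,dm(u)$, we have
\[
0=\int_{P_0}v(k^2)\,dm(k)=\int_K m(P_0\cap Pu^{-1}\cap uP)\,dm(u).
\]
The last integrand is continuous and non-negative, and its value at the identity
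is $m(P_0)$.
\end{proof}

\section{Reduction of Theorem~\ref{main} to a recurrence statement}

In this section and the next, $G$ is boundary mixing and $C$ is a fixed
irreducible set. Write $\Omega=\Omega_C$, and let $Z\subset\beta G$ be the closure
of $\bigcup_{\omega\in\Omega}\supp\omega$. The set $Z$ is compact and invariant.

A statement holds for \emph{generic} $\omega$ if it holds outside a meager subset
of $\Omega$. For a Borel set $E\subset\beta G$, the function
$\omega\mapsto\omega(E)$ is Borel. Indeed, it is lower semicontinuous when $E$ is
open, and Dynkin's lemma gives the general case. Define
\[
\|E\|=\min\{a\ge0:\omega(E)\le a\text{ for generic }\omega\},
\]
and call $E$ \emph{null} if $\|E\|=0$. The function $\|\cdot\|$ is monotone,
countably subadditive and $G$-invariant. The complement of $Z$ and the finite
subsets of $G$ are null, and $\|\ov S\|=\max_{\mu\in C}\mu(S)$ for $S\subset G$.
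Borel sets have the Baire property. Hence, if $\|E\|>a$, then $\omega(E)>a$ for
generic $\omega$ in some non-empty open set.

\begin{theorem}\label{recurrence}
Suppose that $G$ is also square nonsingular. There is $c=c(G)<1$ with the
following property. If $A\subset G$ and $\|\ov A\|>0$, then there is a non-empty
Bohr open set $\mathcal T$, equal to $G$ if $\|\ov A\|>c$, such that for each
$t\in\mathcal T$ some Borel set $D\subset\beta G$ satisfies:
\begin{enumerate}
\item[(i)] $\ov A\cap D$ is not null;
\item[(ii)] if $V\subset G$ and $\ov V\cap D$ is not null, then
$\ov{V\cap b^{-1}t^{-1}A}\cap D$ is not null for some $b\in V$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{recurrence} implies Theorem~\ref{main}]
Choose $C$ so that $\|\ov A\|>0$, and so that $\|\ov A\|>c$ if $d^*(A)>c$. Let
$t\in\mathcal T$ and put $V_0=A$. By (i) and (ii), we can choose $b_n\in V_{n-1}$
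recursively so that the set
\[
V_n=(V_{n-1}\cap b_n^{-1}t^{-1}A)\setminus\{b_n\}
\]
has $\ov{V_n}\cap D$ not null. The $b_n$ are distinct elements of $A$. For $i<j$
we have $b_j\in V_i$, so $tb_ib_j\in A$.
\end{proof}

\section{The Kronecker factor and the proof of Theorem~\ref{recurrence}}

\subsection{Consequences of mixing}
Let $\mathcal F$ consist of the finite intersections of sets $N(O,O')$, with
$O,O'\subset\Omega$ non-empty and open. It is invariant under left and right
translations, since $gN(O,O')h=N(h^{-1}O,gO')$. By boundary mixing, each
$\omega\in\Omega$ gives measure $1$ to each $S\in\mathcal F$. Hence
\begin{equation}\label{eq:mixing}
S\in x\qquad\text{for all }S\in\mathcal F\text{ and }x\in Z.
\end{equation}
In particular, the members of $\mathcal F$ are non-empty.

\begin{lemma}\label{poincare}
Let $X\subset\beta G$ be a clopen set meeting $Z$. Choose $\delta>0$ so that the
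open set $O_X=\{\omega\in\Omega:\omega(X)>\delta\}$ is non-empty, and let
$n>1/\delta$.
\begin{enumerate}
\item[(i)] If $\bigcap_{i\le n}h_i^{-1}O_X\ne\emptyset$, then there are $i<j$ and
$y\in Z$ with $h_iy,h_jy\in X$.
\item[(ii)] For every $S\in\mathcal F$ there are $h\in S$ and $x\in X\cap Z$ with
$hx\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A mean $\omega$ in the intersection gives each $h_i^{-1}X$ measure greater
than $\delta$. So two of these sets meet inside $\supp\omega$.

(ii) Choose $h_1,\dots,h_n$ in turn so that $h_j\in Sh_i$ for $i<j$ and
$\bigcap_{i\le j}h_i^{-1}O_X\ne\emptyset$. At each step this only asks that $h_j$
lie in a member of $\mathcal F$. Now apply (i), and take $x=h_iy$ and
$h=h_jh_i^{-1}$.
\end{proof}

\subsection{Almost periodic sets}
Let $\Kr$ be the family of Borel sets $E\subset\beta G$ whose orbit
$\{gE:g\in G\}$ is totally bounded for the pseudometric $\|E\triangle E'\|$. It
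is an invariant algebra, it contains the null sets, and it is closed for this
pseudometric.

\begin{lemma}\label{kronecker}
For $E\in\Kr$, the number $\omega(E)$ is generically equal to a constant
$\rho(E)$. The family $\Kr$ is a $\sigma$-algebra, and $\rho$ is a $G$-invariant
probability measure on it.
\end{lemma}

\begin{proof}
Suppose that $\omega(E)$ is not generically constant. Then there are $a\in\R$,
$\gamma>0$ and non-empty open sets $O,O'$ such that $\omega(E)<a$ generically on
$O$ and $\omega(E)>a+\gamma$ generically on $O'$. If $g\in N(O,O')$, then
$\omega(E)-\omega(gE)>\gamma$ generically on $gO\cap O'$, so
$\|E\triangle gE\|\ge\gamma$. Choosing $g_j\in\bigcap_{i<j}g_iN(O,O')$
recursively, we obtain infinitely many $\gamma$-separated sets $g_jE$. This
contradicts $E\in\Kr$.

If $E_n\in\Kr$ increase to $E$, then generically
$\omega(E\setminus E_n)=\lim_j\rho(E_j)-\rho(E_n)$. Hence
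$\|E\setminus E_n\|\to0$, so $E\in\Kr$ and $\rho(E)=\lim_n\rho(E_n)$. Finite
additivity and invariance of $\rho$ are clear.
\end{proof}

Note that $\rho(E)=\|E\|$ for $E\in\Kr$. From now on, relations between members
of $\Kr$ are understood modulo null sets. All $G$-orbits in $L^2(\rho)$ are
precompact, so the action of $G$ extends to a strongly continuous action of $K$.
Being strong limits of elements of $G$, the elements of $K$ act as automorphisms
of the measure algebra of $(\Kr,\rho)$.

\begin{lemma}\label{product}
For each Baire set $\Sigma\subset K$ we have $\pi^{-1}\Sigma\in\Kr$. There is a
probability space $(\Theta,\nu)$ and an isomorphism between the measure algebras
of $(\Kr,\rho)$ and $(K\times\Theta,m\times\nu)$, under which $K$ acts by left
translation on the first coordinate and $\pi^{-1}\Sigma$ corresponds to
$\Sigma\times\Theta$.
\end{lemma}

\begin{proof}
The set $\pi_*C$ is closed, convex and invariant under $\pi(G)$, hence under $K$.
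It therefore contains $m$. By irreducibility, $\pi_*\mu=m$ for all $\mu\in C$.
Thus $\Sigma\mapsto\pi^{-1}\Sigma$ is an equivariant isometry, which proves the
first claim.

Let $\mathcal A$ be the $C^*$-algebra of those $f\in L^\infty(\rho)$ for which
$k\mapsto kf$ is continuous in the $L^\infty$ norm. It contains a copy of $C(K)$,
by the first claim. It also contains $\int\varphi(k)\,kf\,dm(k)$ for all
$\varphi\in C(K)$ and $f\in L^\infty(\rho)$, so it is dense in $L^2(\rho)$.
Its spectrum $Y$ is therefore a compact $K$-space with an invariant Baire
probability measure, it has the same measure algebra as $(\Kr,\rho)$, and there
is a continuous equivariant map $p:Y\to K$.

Put $\Theta=p^{-1}(e)$. The map $y\mapsto(p(y),p(y)^{-1}y)$ is an equivariant
homeomorphism from $Y$ onto $K\times\Theta$. The Baire $\sigma$-algebra of
$K\times\Theta$ is the product of those of the factors, and a $K$-invariant
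probability measure on it has the form $m\times\nu$.
\end{proof}

For a Borel set $R\subset\beta G$, let $R^*$ be a member of $\Kr$ of least measure
containing $R$. If $E\in\Kr$ and $R\setminus E$ is null, then $R^*\subset E$.
Also $\rho(R^*)\ge\|R\|$ and $(gR)^*=gR^*$. For $W\subset G$ we write $W^*$ for
$(\ov W)^*$.

\subsection{The Kronecker factor controls products}

\begin{proposition}\label{key}
Let $U,W\subset G$ and let $R\subset\beta G$ be Borel. Suppose that $gR\cap\ov W$
is null for every $g\in U$. Then
\[
\rho(\pi(x)R^*\cap W^*)=0\qquad\text{for every }x\in\ov U\cap Z.
\]
\end{proposition}

\begin{proof}
Let $\B$ be the countable algebra of clopen sets generated by the translates of
$\ov W$. For $E\in\B$ and $x\in\beta G$, put
\[
S_E=\{g\in G:gR\setminus E\text{ is null}\},\qquad
Q_x=\bigcap\{E\in\B:S_E\in x\}.
\]
Since $S_{gE}=gS_E$ and $S_{E\cap E'}=S_E\cap S_{E'}$, we have
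\begin{equation}\label{eq:Q}
Q_{gx}=gQ_x,\qquad \omega(Q_x)=\inf\{\omega(E):E\in\B,\ S_E\in x\}.
\end{equation}

\textbf{Step 1.} \emph{If $x\in Z$ and $Q_x\in\Kr$, then $\pi(x)R^*\subset Q_x$.}

Write $Q=Q_x$, and let $Q'\in\Kr$ represent $\pi(x)^{-1}Q$. It suffices to show
that $R\setminus Q'$ is null. If not, there are $\gamma>0$ and a non-empty open
set $O$ with $\omega(R\setminus Q')>2\gamma$ for generic $\omega\in O$. By
\eqref{eq:Q}, there is $E\in\B$ with $S_E\in x$ such that the open set
$O'=\{\omega:\omega(E)<\rho(Q)+\gamma\}$ is non-empty. Then
$\omega(E\setminus Q)<\gamma$ for generic $\omega\in O'$.

By \eqref{eq:mixing} and the continuity of the action of $K$, the three conditions
\[
g\in S_E,\qquad \rho(gQ'\triangle Q)<\gamma,\qquad gO\cap O'\ne\emptyset
\]
hold for $x$-most $g$. Fix such a $g$. For generic $\omega\in gO\cap O'$ we obtain
the contradiction
\[
2\gamma<\omega(gR\setminus gQ')\le
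\omega(gR\setminus E)+\omega(E\setminus Q)+\omega(Q\setminus gQ')<2\gamma .
\]

\textbf{Step 2.} \emph{The set $\{x\in Z:Q_x\in\Kr\}$ is comeager in $Z$.}

Fix $\eps>0$. Call $x\in Z$ \emph{good} if the orbit of $Q_x$ has no infinite
subset with all mutual distances greater than $4\eps$. We will show that every
clopen set $X_0$ meeting $Z$ contains a clopen set $X$ meeting $Z$ such that the
good points are comeager in $X\cap Z$. A maximal disjoint family of such sets
$X\cap Z$ has dense union, so the good points are then comeager in $Z$. Taking
$\eps=1,\frac12,\frac13,\dots$ will complete the step.

Let $a=\inf\{\omega(Q_y):y\in X_0\cap Z,\ \omega\in\Omega\}$. By \eqref{eq:Q},
there is $E\in\B$ such that $X=X_0\cap\ov{S_E}$ meets $Z$ and
$O=\{\omega:\omega(E)<a+\eps\}$ is non-empty. For $y\in X\cap Z$ we have
$Q_y\subset E$ and $\omega(Q_y)\ge a$. Therefore
\begin{equation}\label{eq:osc}
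\omega(Q_y\triangle Q_{y'})<2\eps\qquad
\text{for all }y,y'\in X\cap Z\text{ and }\omega\in O.
\end{equation}
Take $O_X$ and $n$ as in Lemma~\ref{poincare}.

Restricting means to $\B$ defines a metrizable factor of $\Omega$. Choose a
countable family $\mathcal O$ of non-empty open subsets of $\Omega$ that contains
$\Omega$, $O$, $O_X$ and the preimages of a base of this factor, and that is closed
under translations and non-empty finite intersections. Each function
$\omega\mapsto\omega(Q_y\triangle Q_{y'})$ is lifted from a Borel function on the
factor, and meager sets have meager preimages. Hence
\begin{equation}\label{eq:base}
\|Q_y\triangle Q_{y'}\|>4\eps\ \Longrightarrow\
\omega(Q_y\triangle Q_{y'})>4\eps
\text{ generically on some member of }\mathcal O.
\end{equation}

Let $\mathcal F_0\subset\mathcal F$ consist of the finite intersections of the sets
$N(O_1,O_2)$ with $O_1,O_2\in\mathcal O$. It is countable and invariant under right
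translations. For $S\in\mathcal F_0$, Lemma~\ref{poincare}(ii), applied to clopen
subsets of $X$, shows that the open set $\bigcup_{h\in S}h^{-1}X$ contains a dense
subset of $X\cap Z$. Consequently, a comeager set of points $x\in X\cap Z$ have
the following property:
\begin{equation}\label{eq:return}
\text{for all $g\in G$ and $S\in\mathcal F_0$ there is $h\in S$ with }hgx\in X.
\end{equation}

We claim that every such $x$ is good. Otherwise there are $x_1,\dots,x_n\in Gx$
with $\|Q_{x_i}\triangle Q_{x_j}\|>4\eps$ for all $i<j$. Let $O_{ij}\in\mathcal O$
be given by \eqref{eq:base} for the pair $x_i,x_j$. Choose $h_1,\dots,h_n$ in turn
so that, for every $l$,
\[
h_lx_l\in X,\qquad
\bigcap_{r\le l}h_r^{-1}O_X\ne\emptyset,\qquad
O_{ij}\cap\bigcap_{r\le l}h_r^{-1}O\ne\emptyset\quad(1\le i<j\le n).
\]
The last two requirements say that $h_l$ lies in a certain member of
$\mathcal F_0$, so \eqref{eq:return} makes the choice possible. By
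Lemma~\ref{poincare}(i), there are $i<j$ and $y\in Z$ with $h_iy,h_jy\in X$. For
$\omega\in h_i^{-1}O$, equations \eqref{eq:Q} and \eqref{eq:osc} give
\[
\omega(Q_{x_i}\triangle Q_y)=(h_i\omega)(Q_{h_ix_i}\triangle Q_{h_iy})<2\eps,
\]
and the same holds with $j$ in place of $i$. Thus
$\omega(Q_{x_i}\triangle Q_{x_j})<4\eps$ on the non-empty open set
$O_{ij}\cap h_i^{-1}O\cap h_j^{-1}O$. This contradicts the choice of $O_{ij}$.

\textbf{Step 3.} For $x\in\ov U$, the hypothesis gives $Q_x\cap\ov W=\emptyset$.
If also $x\in Z$ and $Q_x\in\Kr$, then $Q_x\cap W^*$ is null, and Step~1 yields
$\rho(\pi(x)R^*\cap W^*)=0$. By Step~2, such points are dense in $\ov U\cap Z$.
Since $x\mapsto\rho(\pi(x)R^*\cap W^*)$ is continuous, the proposition follows.
\end{proof}

\subsection{The proof of Theorem~\ref{recurrence}}
We identify $(\Kr,\rho)$ with $K\times\Theta$ by Lemma~\ref{product}, and fix a
measurable subset of $K\times\Theta$ representing $A^*$. The section of a set $P$
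at $\theta\in\Theta$ is denoted by $P_\theta$. For $\tau\in K$, put
\[
D_\tau=\{(k,\theta)\in A^*:(\tau k^2,\theta)\in A^*\},\qquad
I(\tau)=\rho(D_\tau).
\]
Let $\Delta\in L^1(m)$ be the density of the image of $m$ under squaring, viewed
also as a function on $K\times\Theta$. Then $|I(\tau)-I(\tau')|$ is at most the
integral of $\Delta$ over $\tau^{-1}A^*\triangle\tau'^{-1}A^*$, so $I$ is
continuous. By Fubini's theorem,
\[
\int_K I\,dm=\int_\Theta m(A^*_\theta)^2\,d\nu(\theta)\ge\rho(A^*)^2
\ge\|\ov A\|^2>0 .
\]
Hence $\mathcal T=\{t\in G:I(\pi(t))>0\}$ is a non-empty Bohr open set.

Choose $M\ge1$ with $\int_{\{\Delta>M\}}\Delta\,dm<\frac14$, and put
$c=1-\frac1{4M}$. If $\|\ov A\|>c$, then for every $\tau$ the set
$\{(k,\theta):(\tau k^2,\theta)\notin A^*\}$ has measure at most
$M(1-c)+\frac14=\frac12$. In this case $I\ge c-\frac12>0$ everywhere, and
$\mathcal T=G$.

Now let $t\in\mathcal T$, and let $D\in\Kr$ represent $D_{\pi(t)}$. If
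$\ov A\cap D$ were null, then $A^*\cap D=D$ would be null too. This proves (i).

Suppose that (ii) fails for $V$. Put $R=\ov V\cap D$, $P=R^*$ and $W=t^{-1}A$.
Then $\rho(P)>0$, $P\subset D$ and $W^*=\pi(t)^{-1}A^*$. Moreover, $bR\cap\ov W$
is null for every $b\in V$. The set
\[
\Sigma=\{k\in K:\rho(kP\cap W^*)=0\}
\]
is the zero set of a continuous function, so it is a Baire set. By
Proposition~\ref{key} with $U=V$, we have $R\cap Z\subset\pi^{-1}\Sigma$.
Therefore $P\subset\Sigma\times\Theta$, and
\[
\int_\Theta\int_{P_\theta}\int_{P_\theta}1_{W^*_\theta}(kl)\,dm(l)\,dm(k)\,d\nu(\theta)
\le\int_\Sigma\rho(kP\cap W^*)\,dm(k)=0 .
\]
By Lemma~\ref{diagonal}, $(\pi(t)k^2,\theta)\notin A^*$ for almost every
$(k,\theta)\in P$. This is impossible, because $P\subset D$ and $\rho(P)>0$. So
(ii) holds, and Theorems~\ref{recurrence} and~\ref{main} are proved. \qed

\section{Proofs of Theorem~\ref{examples} and Corollary~\ref{cor:F}}

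Both parts of Theorem~\ref{examples} follow from one criterion.

\begin{lemma}\label{criterion}
Let $H$ be a normal subgroup of $G$ with $G/H$ amenable. Suppose that whenever
$h\in H$, $f\in G$ and $x$ lies in the support of a minimal mean, the following
holds for $x$-most $g$:
\begin{equation}\label{eq:commute}
fg^{-1}hgf^{-1}\text{ commutes with }g'^{-1}hg'\text{ for $x$-most }g'.
\end{equation}
Then $G$ is boundary mixing.
\end{lemma}

\begin{proof}
Let $O,O'$ be non-empty open subsets of a boundary $Y$.

\textbf{Step 1.} \emph{The set $HO'$ is dense in $Y$.}

Let $Y_0\subset Y$ be an $H$-minimal set. Each $gY_0$ is $H$-minimal and depends
only on $gH$. Take an invariant mean $\eta$ on $G/H$, and define
\[
p(u)=\int\max_{gY_0}u\ d\eta(gH),\qquad u\in C(Y,\R).
\]
The functional $p$ is sublinear and $G$-invariant, and $p(u)\le\max u$. By the
Hahn--Banach theorem, some probability measure on $Y$ is dominated by $p$. So is
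every measure in its orbit closure, and in particular every Dirac mass. Hence
$p(u)=\max u$ for all $u$. It follows that, for any non-empty open set $O_1$, the
cosets $gH$ with $gY_0\cap O_1\ne\emptyset$ form a set of $\eta$-measure $1$. Thus
some $gY_0$ meets both $O_1$ and $O'$, and then $O_1\cap HO'\ne\emptyset$.

\textbf{Step 2.} \emph{For $h$ and $x$ as in the statement, the map
$q(y)=\lim_{g\to x}g^{-1}hgy$ has dense range in $Y$.}

Let $Y_1=\ov{q(Y)}$. An element of $G$ that commutes with $g'^{-1}hg'$ for
$x$-most $g'$ commutes with $q$, and so preserves $Y_1$. By \eqref{eq:commute},
and because $Y_1$ is closed, each map $q_f=fqf^{-1}$ sends $Y_1$ into itself.
Conjugating, we see that each $q_f$ sends every translate of $Y_1$ into itself.
Also $q_f(Y)\subset fY_1$. Therefore
\[
q_{f_1}\cdots q_{f_n}(Y)\subset f_1Y_1\cap\dots\cap f_nY_1
\qquad\text{for all }f_1,\dots,f_n\in G.
\]
By compactness, $\bigcap_{f\in G}fY_1$ is non-empty. It is closed and invariant,
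so $Y_1=Y$.

\textbf{Step 3.} Let $C$ be irreducible, and let $\psi:\Omega_C\to Y$ be given by
Lemma~\ref{factor}. Take $\omega\in\psi^{-1}(HO')$ and $h\in H$ with
$h\psi(\omega)\in O'$. For $x\in\supp\omega$, Step~2 provides $y\in Y$ such that
$g^{-1}hgy\in O$ for $x$-most $g$. Since $xy=\psi(\omega)$, we also have
$hgy\in O'$ for $x$-most $g$. Thus $hgy\in gO\cap O'$ for $x$-most $g$, and
$N(O,O')\in x$. This shows that $\omega(N(O,O'))=1$. By Step~1, the set
$\psi^{-1}(HO')$ is dense in $\Omega_C$. Hence the same equality holds on all of
$\Omega_C$, and so on $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
We verify \eqref{eq:commute} for $x$ in the support of a minimal mean.

(i) Let $H$ be the subgroup of compactly supported elements. The quotient $G/H$
embeds in the product of the two groups of germs, so it is amenable. As there is
no global fixed point, each compact subset of $\R$ can be moved arbitrarily far to
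the right. Fix $s\in\R$ and apply Lemma~\ref{density}(i) to the sets
$\{g:gs\in I\}$, with $I$ compact. We find that $gs$ tends to $+\infty$ or to
$-\infty$ as $g\to x$. By monotonicity, there is $s_0\in[-\infty,+\infty]$ such
that the limit is $-\infty$ for $s<s_0$ and $+\infty$ for $s>s_0$.

Let $h$ be supported in a compact interval $J$. Then $fg^{-1}hgf^{-1}$ is
supported in $I_g=fg^{-1}J$. For $x$-most $g$ we have $s_0\notin I_g$, because
either $s_0$ is infinite or $gf^{-1}s_0\to\pm\infty$. For such a $g$, the interval
$I_g$ lies on one side of $s_0$, so $g'I_g\cap J=\emptyset$ for $x$-most $g'$. The
two elements in \eqref{eq:commute} then have disjoint supports.

(ii) Let $H=\bigoplus_L\Lambda$. By Lemma~\ref{density}(i), no finite union of
cosets of $H$ belongs to $x$. So, for $x$-most $g'$, the support of $g'^{-1}hg'$
avoids any given finite subset of $L$. Hence any given element of $H$ commutes
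with $g'^{-1}hg'$ for $x$-most $g'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:F}]
The group $\mathsf F$ acts on $(0,1)\cong\R$ and $G_0$ acts on $\R$. Both actions
have no global fixed point and have affine germs at the two ends. So all the groups
in the statement are boundary mixing, by Theorem~\ref{examples}. We show that in
each case $\pi$ factors through a finitely generated abelian group. Squaring is
then a homomorphism from $K$ onto a closed subgroup of finite index, so $G$ is
square nonsingular.

The groups $\mathsf F$ and $G_0$ are finitely generated, and their commutator
subgroups are infinite and simple; see \cite{CFP} and \cite[Theorem 2]{BLR}.
Finitely generated linear groups are residually finite, by Mal'cev's theorem.
Hence every finite-dimensional unitary representation of either group is trivial
on the commutator subgroup, and so is $\pi$.

In $\Lambda\wr\Z$, let $a,b$ belong to the same copy of $\Lambda$. Then $a$
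commutes with $lbl^{-1}$ for all non-trivial $l\in\Z$, and $\pi(l)$ can be taken
arbitrarily close to the identity. So $\pi(\Lambda)$ is abelian. Since $\Lambda$
is perfect, $\pi(\Lambda)$ is trivial, and $\pi$ factors through $\Z$.
\end{proof}

\section{Counterexamples}

\begin{proof}[Proof of Theorem~\ref{converse}(i)]
There are a compact metrizable group $K_0$, a homomorphism $\alpha:G\to K_0$ with
dense image, and a Borel set $\Sigma\subset K_0$ of Haar measure zero such that
$\{k:k^2\in\Sigma\}$ has positive measure. Choose a compact set
\[
E\subset\{k:k^2\in\Sigma\}\setminus\alpha(G)\Sigma
\]
of measure $2\delta>0$. Then $\alpha(t)k^2\notin E$ for all $t\in G$ and $k\in E$.

Let $E_n$ be the open $1/n$-neighborhood of $E$, and put $A_n=\alpha^{-1}(E_n)$.
Haar measure is a weak$^*$ limit of finitely supported probability measures on
$\alpha(G)$. So Lemma~\ref{density}(ii) gives a set $A$ with $d^*(A)\ge\delta$
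and every $A\setminus A_n$ finite. Suppose that $t\in\Sh(A)$, with sequence
$(b_n)$. Passing to a subsequence, we may assume that $\alpha(b_n)$ converges, and
its limit $k$ lies in $E$. For fixed $i$, the elements $tb_ib_j\in A$ with $j>i$
are distinct, so $\alpha(tb_i)k\in E$. Letting $i\to\infty$ gives
$\alpha(t)k^2\in E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}(ii)]
Let $O,O'$ be non-empty open subsets of a boundary $Y$, and let $C$ be an
irreducible set, such that $S=G\setminus N(O,O')$ has positive measure for some
member of $C$. Put $\eps=(1-c)/2$.

We first concentrate the means on the open invariant set $X=\bigcup_g g\ov S$.
The function $\mu\mapsto\mu(X)$ is affine, invariant and lower semicontinuous. By
irreducibility it equals a constant $a>0$ on $C$. By Dini's theorem,
$\mu(FS)\to a$ uniformly on $C$ as the finite set $F$ increases to $G$. Hence the
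affine equivariant map $\mu\mapsto a^{-1}\mu|_X$ is continuous on $C$, and its
image is irreducible. Replacing $C$ by this image, we may assume that there is a
finite set $F$ with $\mu(FS)>1-\eps$ for all $\mu\in C$.

Let $\kappa$ be the infimum of $\omega(N(O,O_1))$ over all $\omega\in\Omega_C$ and
all non-empty open $O_1\subset Y$. Fix $\omega$ and $O_1$ with
$\omega(N(O,O_1))<\kappa+\eps/|F|$. Since finite sets can be moved into $O_1$,
there is $g$ such that $O_f=O_1\cap gfO'$ is non-empty for every $f\in F$. The set
$N(O,O_f)$ has $\omega$-measure at least $\kappa$ and is contained in
$N(O,O_1)\setminus gfS$. So $\omega(N(O,O_1)\cap gfS)<\eps/|F|$. As
$\omega(gFS)>1-\eps$, we conclude that
\[
\omega(N(O,O_1))<2\eps .
\]

This inequality is preserved when $\omega$ and $O_1$ are translated by the same
element. We may therefore assume that $\psi(\omega)\in O$, with $\psi$ as in
Lemma~\ref{factor}. Choose $t$ with $\psi(\omega)\in tO_1$, fix $y\in Y$, and put
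\[
A=\{b\in G: by\in O\cap tO_1\text{ and }bO\cap O_1=\emptyset\}.
\]
Lemma~\ref{factor} gives $\omega(A)>1-2\eps=c$. If $b,b'\in A$, then
$bb'y\in bO$, so $tbb'y\notin tO_1$. Hence $tbb'\notin A$.
\end{proof}

The last construction counts subwords modulo $2$, in the spirit of Brooks'
counting quasimorphisms. It imitates the obstruction in $\bigoplus_\N\Z/2\Z$ from
\cite{Ack}.

\begin{proof}[Proof of Theorem~\ref{TV}]
Let $G$ be $\mathsf T$ or $\mathsf V$. It is finitely generated, infinite and
simple \cite{CFP}. By Mal'cev's theorem $K$ is trivial, so $G$ is square
nonsingular.

We use three standard facts about the action of $G$ on $\{0,1\}^\N$. For each
$h\in G$ and each sufficiently long word $v$, there is a non-empty word $h(v)$
with $h(vz)=h(v)z$ for all $z$. For each non-empty word $u$, some $g\in G$
satisfies $g(0z)=u0z$ for all $z$. The involution $\sigma$ that flips the first
digit belongs to $G$.

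Let $D'$ be the set of $g\in G$ such that $g(0z)=u_g0z$ for all $z$, for some
non-empty word $u_g$. Let $D\subset D'$ consist of those $g$ for which $u_g$ begins
with $0$. Then $D'=D\cup\sigma D$, and for $g,g'\in D$ we have $gg'\in D$ and
$u_{gg'}=u_gu_{g'}$.

For $i\ge1$, let $\phi_i(u)\in\Z/2\Z$ be the parity of the number of occurrences
of $01^i0$ in $u0$. Put $w_r(u)=|\{i\le r:\phi_i(u)=1\}|$. If $u'$ begins with
$0$, then $\phi_i(uu')=\phi_i(u)+\phi_i(u')$. At most one of the words $01^i0$
starts at any given position. So replacing a prefix $v$ of $u$ by $v'$ changes
$w_r(u)$ by at most $|v|+|v'|$.

Let $\xi_1,\xi_2,\dots$ be independent fair bits. Choose $r_0$ so that, with
probability at least $\frac12$, we have $\xi_1+\dots+\xi_r\ge r/4$ for all
$r\ge r_0$. Define
\[
A_n=\{g\in D':w_r(u_g)\ge r/4\text{ whenever }r_0\le r\le n\}.
\]
Given $n$ and a finite set $F\subset G$, fix a long word $v$ and take a random
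element $g\in D'$, determined by $\xi_1,\dots,\xi_n$, with
\[
u_g=v\,(01)^{\xi_1}(01^2)^{\xi_2}\cdots(01^n)^{\xi_n}.
\]
For $h\in F$ we have $hg\in D'$, and the values
$\phi_i(u_{hg})=\phi_i(h(v))+\xi_i$, $i\le n$, are independent fair bits. So
$hg\in A_n$ with probability at least $\frac12$. Let $A'\subset D'$ be the set
given by Lemma~\ref{density}(ii), and put $A=D\cap(A'\cup\sigma A')$. Since
$A'\subset A\cup\sigma A$, we have $d^*(A)\ge\frac14$. For each $r\ge r_0$,
\begin{equation}\label{eq:weight}
w_r(u_g)\ge r/4-2\qquad\text{for all but finitely many }g\in A.
\end{equation}
In particular, $|u_g|\to\infty$ as $g$ leaves the finite subsets of $A$.

Suppose that $t\in\Sh(A)$, with sequence $(b_n)$. Choose $\ell$ so that $t(v)$ is
defined whenever $|v|=\ell$, and let $\ell'=\max_{|v|=\ell}|t(v)|$. Fix $r\ge r_0$
with $r/4-2>\ell+\ell'$. Passing to a subsequence, we may assume that
$(\phi_i(u_{b_n}))_{i\le r}$ does not depend on $n$. Then $w_r(u_{b_1b_j})=0$ for
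all $j$. For large $j$ the word $u_{b_1b_j}$ has length at least $\ell$, so
$w_r(u_{tb_1b_j})\le\ell+\ell'$. The elements $tb_1b_j$ with $j>1$ are distinct
and lie in $A$, and this contradicts \eqref{eq:weight}.
\end{proof}

\end{document}
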